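\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Lp}{\mathrm{LP}}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\lceil #1\rceil}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Tight Bounds for Stochastic Online Vector Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online vector bin packing with stochastic input. The items are vectors in $[0,1]^d$, and a set of items fits in a bin if its sum is at most $1$ in every coordinate. For $d=1$, Ayyadevara, Dabas, Khan and Sreenivas [ICALP '22] showed that i.i.d.~items can be packed online almost as well as offline, even if the distribution depends on the number of items. For $d\ge2$ they obtained a competitive ratio of $d+\eps$, assuming independent coordinates.

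First, we settle the two-dimensional problem: the optimal asymptotic competitive ratio is exactly $3/2$, in both the random-order model and the i.i.d.~model. We give a randomized $(3/2+\eps)$-competitive algorithm for arbitrary instances in random order. It does not know the number of items $n$ and takes $O(\log n)$ time per item. We also show that no online algorithm beats $3/2$ on i.i.d.~items, even if it knows $n$ and the distribution and has unlimited time. Polynomial-time offline algorithms do beat $3/2$, so the equivalence of stochastic online packing and offline packing fails in dimension two.

We then show that such a gap requires the distribution to depend on $n$. In every dimension, one deterministic polynomial-time online algorithm has expected competitive ratio exactly $1$ for every fixed distribution, with no assumption of independence or regularity.
\end{abstract}

\section{Introduction}
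In $d$-dimensional vector packing we are given a list $I$ of $n$ nonzero vectors in $[0,1]^d$, called items. We must split them into as few bins as possible, so that the items of each bin sum to at most $1$ in every coordinate. The case $d=1$ is bin packing. The case $d=2$ is the basic model for placing jobs that need two resources, such as processors and memory. In the online problem, each item is assigned to a bin when it arrives and is never moved. We write $\Opt(I)$ for the optimal number of bins and $\mathcal A(I)$ for the number used by an algorithm $\mathcal A$.

Offline, the case $d=1$ has an asymptotic approximation scheme, due to Fernandez de la Vega and Lueker \cite{FL81}. For $d=2$ there is none unless $\mathrm{P}=\mathrm{NP}$ \cite{Woe97,Ray24}. Bansal, Eli\'a\v{s} and Khan \cite{BEK16} gave a $(3/2+\eps)$-approximation for $d=2$, and Kulik, Mnich and Shachnai \cite{KMS23} obtained an asymptotic ratio of $4/3+\eps$. Online and in adversarial order, First-Fit has asymptotic ratio $d+0.7$ \cite{GGJY76}. No algorithm beats $1.67$ for $d=2$ \cite{GKW93}, and the lower bound is nearly linear for large $d$ \cite{ACKS13}.

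We consider two stochastic models. In the \emph{random-order model}, introduced for bin packing by Kenyon \cite{Ken96}, an adversary picks $I$ and the algorithm receives a uniformly random permutation $I_\sigma$ of it. The measure of performance is
\[
RR^\infty_{\mathcal A}:=\limsup_{m\to\infty}\ \sup_{I:\,\Opt(I)=m}\frac{\E[\mathcal A(I_\sigma)]}{\Opt(I)}.
\]
In the \emph{i.i.d.~model}, the input $I_n(F)$ consists of $n$ independent samples from a distribution $F$. As in \cite{ADKS22}, we allow $F$ to depend on $n$, and so the measure is
\[
ER_{\mathcal A}:=\limsup_{m\to\infty}\ \sup_{n,F:\ \E[\Opt(I_n(F))]\ge m}\frac{\E[\mathcal A(I_n(F))]}{\E[\Opt(I_n(F))]}.
\]
An i.i.d.~list is in uniformly random order given its multiset of items. Hence $ER_{\mathcal A}\le RR^\infty_{\mathcal A}$.

In one dimension, either model removes the cost of being online. Rhee and Talagrand \cite{RT93} packed i.i.d.~items into $\Opt+O(\sqrt n\log^{3/4}n)$ bins; see Liu and Li \cite{LL21} for the case of known $n$. Fischer \cite{Fis19} obtained ratio $1+\eps$ in random order, using exponential time. Ayyadevara, Dabas, Khan and Sreenivas \cite{ADKS22} turned any offline $\alpha$-approximation into an online algorithm with $ER_{\mathcal A}\le\alpha+\eps$ and essentially the same running time. A separate line of work concerns the random-order ratio of Best-Fit \cite{Ken96,ADKS22,HKS24}.

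Much less is known for $d\ge2$. Karp, Luby and Marchetti-Spaccamela \cite{KLM84} analyzed uniformly distributed vectors. The algorithm of \cite{ADKS22} replaces each vector by its largest coordinate, which gives ratio $d+\eps$ for independent coordinates and known $n$. This leaves open whether the main conclusion of \cite{ADKS22}, that stochastic online packing is as easy as offline packing, extends beyond one dimension.

\subsection{Our Contributions}
\noindent\textbf{Two-dimensional vector packing:} We determine the optimal ratio in both models. The upper bound holds in random order.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there are a constant $C_\eps$ and a randomized online algorithm $\mathcal A$ such that every two-dimensional instance $I$ satisfies
\[
\E[\mathcal A(I_\sigma)]\le\left(\tfrac32+\eps\right)\Opt(I)+C_\eps .
\]
The algorithm does not know $n$ and takes $O(\log n)+C_\eps$ time per item.
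\end{theorem}

The lower bound holds for i.i.d.~items. The case $k=2$ below matches \cref{thm:upper}.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ be an integer and $\rho\in(0,1)$. For infinitely many $n$ there is a distribution $F$ on $(0,1/k)^2$ with
\[
\E[\Opt(I_n(F))]\le\Big(\frac1{k+1}+\rho\Big)n
\qquad\text{and}\qquad
\E[\mathcal A(I_n(F))]\ge\frac{(1-\rho)n}{k}
\]
for every randomized online algorithm $\mathcal A$, even one that is given $n$ and $F$.
\end{theorem}

\begin{corollary}\label{cor:exact}
For $d=2$ we have $\inf_{\mathcal A}RR^\infty_{\mathcal A}=\inf_{\mathcal A}ER_{\mathcal A}=3/2$. If all coordinates of all items are at most $1/k$, for an integer $k\ge2$, then both infima equal $1+1/k$.
\end{corollary}

In view of \cite{KMS23}, a polynomial-time offline algorithm outperforms every online algorithm in the i.i.d.~model. So the meta-algorithm of \cite{ADKS22} has no two-dimensional analogue.

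We outline the proof of \cref{thm:upper}. A sample reveals only how many items there are of each of finitely many rounded types. A bin that is tight in at most one coordinate survives rounding. A bin with at least three big items survives once a suitable item is removed, and removed items can be packed two to a bin. The remaining bins hold two big items that fit tightly in both coordinates. This trichotomy is due to \cite{BEK16}, where the tight pairs are recovered by an offline matching algorithm.

The online difficulty is that a member of a tight pair looks exactly like any other item of its type. If it is placed according to a blueprint and it did have a partner, the pair may cost two bins. If it is left alone to wait and it had no partner, room is wasted that other items needed. Neither loss can be absorbed, since bins with three items may already cost $3/2$.

We resolve this with the dual of the configuration LP. An item whose type has dual price $p$ waits for a partner with probability
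\[
h(p)=\frac{2p-1}{2-2p}\qquad(1/2\le p\le 3/4).
\]
It never waits if $p\le1/2$ and always waits if $p\ge3/4$. This is the largest probability that a bin with three items can afford. We show that it is also just enough for greedy matching to bring the cost of a tight pair down to $3/2$. That argument needs the two items of a tight pair to have exactly complementary types, which we arrange by rounding to a random member of a nested family of grids.

Several tools come from earlier work. Blueprints learned from past items appear in \cite{RT93,ADKS22}, and rounding to quantiles is the linear grouping of \cite{FL81}. The analysis of the matching uses monotonicity and gain sharing in the style of \cite{KVV90,DJK13}.

\medskip
\noindent\textbf{Vector packing with a fixed distribution:} The distribution in \cref{thm:lower} depends on $n$. This is unavoidable in any dimension.

\begin{theorem}\label{thm:fixed}
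For every $d$ there is a deterministic polynomial-time online algorithm $\mathcal A$, which knows neither $n$ nor $F$, such that every distribution $F$ on $[0,1]^d\setminus\{0\}$ satisfies
\[
\lim_{n\to\infty}\frac{\E[\mathcal A(I_n(F))]}{\E[\Opt(I_n(F))]}=1 .
\]
\end{theorem}

\Cref{tab:results} summarizes the results. We prove \cref{thm:upper,thm:lower,thm:fixed} in \cref{sec:upper,sec:lower,sec:fixed}, respectively. Running times count arithmetic operations on real numbers.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|}
\hline
\textbf{Model} & \textbf{Earlier upper bound} & \textbf{Optimal ratio}\\ \hline\hline
Random order, $d=2$ & $2.7$ \cite{GGJY76} & $3/2$\\ \hline
I.i.d., $d=2$ & $2+\eps$, independent coordinates \cite{ADKS22} & $3/2$\\ \hline
I.i.d., fixed $F$, any $d$ & $d+\eps$, independent coordinates \cite{ADKS22} & $1$\\ \hline
\end{tabular}
\caption{Asymptotic competitive ratios for stochastic online vector packing.}
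\label{tab:results}
\end{table}

\section{Notations \& Preliminaries}
Vectors are compared coordinatewise, $\mathbf 1$ is the all-ones vector, $\|z\|:=\max_j z_j$, and $x_+:=\max\{x,0\}$. A set of items \emph{fits} if its sum is at most $\mathbf 1$.

\subsection{Configurations and Prices}
Let $\Gamma$ be a finite set of nonzero vectors in $[0,1]^d$. A \emph{configuration} is a multiset of points of $\Gamma$ that fits. A bin opened with configuration $C$ has one \emph{slot} of size $g$ for each copy of $g$ in $C$. For demands $D:\Gamma\to\mathbb R_{\ge0}$, let $\Lp(D)$ be the least number of configurations that fractionally provide $D(g)$ slots of each size $g$.

A \emph{price vector} is a function $y:\Gamma\to[0,1]$ whose sum over any configuration is at most $1$. By duality,
\[
\Lp(D)=\max_y\sum_{g\in\Gamma}D(g)y(g),
\]
where $y$ ranges over price vectors. So $\Lp$ is homogeneous and $1$-Lipschitz for the $\ell_1$ norm. Rounding up a basic optimal solution provides the demanded slots with at most $\Lp(D)+|\Gamma|$ bins. A price vector is \emph{monotone} if $g\le g'$ implies $y(g)\le y(g')$.

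\subsection{Weights and Sampling}
In this subsection and in \cref{sec:upper}, $d=2$ and $1/\eps\ge20$ is an even integer. An item $z$ is \emph{big} if $\|z\|\ge\eps^2$, and \emph{small} otherwise. Its \emph{weight} $\omega(z)$ and \emph{representative} $z^*$ are
\[
\omega(z):=\begin{cases}1&\text{if $z$ is big,}\\ \|z\|/\eps&\text{if $z$ is small,}\end{cases}
\qquad\qquad z^*:=z/\omega(z).
\]
So a small item is a fraction $\omega(z)<\eps$ of a vector of norm $\eps$. We write $\omega(S)$ for the total weight of a set $S$, and $W:=\omega(I)$. Since $\|z\|\le\omega(z)\le\|z\|/\eps^2$, a set that fits has weight at most $2/\eps^2$. Hence
\begin{equation}\label{eq:W}
W\le 2\,\Opt(I)/\eps^2 .
\end{equation}
A \emph{box} is a product of two intervals, which may be open, closed, half-open or single points. For a box $A$, let $S_A:=\{z\in S:z^*\in A\}$.

\begin{lemma}\label{lem:sample}
For all $\kappa,\eta\in(0,1)$ there is a constant $W_0$ with the following property. Suppose $W\ge2W_0$, and let $S$ be the shortest prefix of $I_\sigma$ of weight at least $W_0$. With probability at least $1-\eta$, every box $A$ satisfies
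\begin{equation}\label{eq:good}
\left|\frac{\omega(S_A)}{\omega(S)}-\frac{\omega(I_A)}{W}\right|\le\kappa .
\end{equation}
\end{lemma}
\begin{proof}
Generate the order by giving the items independent uniform arrival times in $[0,1]$. Let $\xi:=\kappa/20$ and $t_\pm:=(1\pm\xi)W_0/W$. In each coordinate, take the intervals $[0,a)$ and $[0,a]$ for the weighted quantiles $a$ of $I$ at multiples of $\xi$, together with $\emptyset$ and $[0,1]$. Every initial segment of $[0,1]$ lies between two of these intervals whose weights differ by at most $\xi W$. Their products form a fixed family of $O(\xi^{-2})$ boxes.

For $A$ in this family, the weight of the items of $I_A$ that arrive by time $t_\pm$ has mean $t_\pm\omega(I_A)$ and variance at most $2W_0$. By Chebyshev's inequality, with probability $1-O(\xi^{-4}/W_0)$ all these weights differ from their means by less than $\xi W_0$. Then $S$ contains all items that arrive by $t_-$ and none that arrive after $t_+$. It follows that
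\[
\big|\omega(S_A)-W_0\,\omega(I_A)/W\big|\le2\xi W_0
\]
for $A$ in the family. The same holds with $4\xi W_0$ for any product of two initial segments, and hence with $16\xi W_0$ for any box. Finally, $W_0\le\omega(S)\le W_0+1$, so it suffices to take $W_0$ large.
\end{proof}

\subsection{Matchings in Hypergraphs}
The lower bound uses a theorem of Pippenger; see \cite{Fur88,PS89} and \cite[Section 4.7]{AS16}.

\begin{lemma}[Pippenger]\label{lem:pippenger}
For all $r\ge2$, $K\ge1$ and $a>0$ there are $\gamma>0$ and $D_0$ such that the following holds for $D\ge D_0$. Consider an $r$-uniform hypergraph on a vertex set $V$ in which all degrees are at most $KD$, all but $\gamma|V|$ degrees lie in $[(1-\gamma)D,(1+\gamma)D]$, and any two vertices lie in at most $\gamma D$ common edges. Then some matching covers at least $(1-a)|V|$ vertices.
\end{lemma}

\section{Two-Dimensional Vector Packing under the Random-Order Model}\label{sec:upper}
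We give an algorithm $\Alg$ with ratio $3/2+O(\eps)$; rescaling $\eps$ then proves \cref{thm:upper}. The notation $O(\cdot)$ hides absolute constants, and $O_\eps(\cdot)$ hides constants that depend on $\eps$.

Let $L:=1/\eps$ and $g_0:=\eps^{-6}+1$. For $0\le i<L$, let $m_{i+1}:=g_i/\eps^3$ and $g_{i+1}:=g_i+4m_{i+1}$. Put $N:=g_L^2/\eps^3$, and take $W_0$ from \cref{lem:sample} with $\kappa=1/(2N)$ and $\eta=\eps^3/N$. The \emph{sample} $S$ is the shortest prefix of weight at least $W_0$. It is \emph{good} if \eqref{eq:good} holds for all boxes.

\subsection{Grids and Types}
Let $G_0$ be the set of multiples of $\eps^6$ in $[0,1]$. It contains $\eps^2$, $\eps$ and $1/2$. We obtain $G_{i+1}$ from $G_i$ as follows. For each $j\in\{1,2\}$ and $r\in\{1,\dots,m_{i+1}\}$, find the least $a$ such that the sample items with $z^*_j\le a$ have weight at least $r\,\omega(S)/m_{i+1}$, and add both $a$ and $1-a$.

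The grids $G_0\subseteq\dots\subseteq G_L$ are symmetric under $a\mapsto1-a$, and $|G_i|\le g_i$. Let $J$ be an open interval between consecutive points of $G_{i+1}$. The sample items with $z^*_j\in J$ have weight at most $\omega(S)/m_{i+1}$. So a good sample guarantees
\begin{equation}\label{eq:strip}
\omega\big(\{z\in I:z^*_j\in J\}\big)\le2W/m_{i+1}\qquad(j=1,2).
\end{equation}

The algorithm draws a \emph{level} $i\in\{0,\dots,L-1\}$ uniformly at random. We call $G_i$ the \emph{coarse} grid and $G_{i+1}$ the \emph{fine} grid. The slot sizes are
\[
\Gamma:=\{g\in G_{i+1}\times G_{i+1}:\|g\|\ge\eps^2\},\qquad\text{so that}\quad|\Gamma|\le g_L^2=\eps^3N .
\]
Let $\up{z^*}\in\Gamma$ be the result of rounding both coordinates of $z^*$ up to the fine grid.

The points of the fine grid and the open intervals between them partition $[0,1]$. A \emph{type} is a product of two parts of this partition, and a big item belongs to the type that contains it. By symmetry of the grid, the \emph{complement} $\bar\tau:=\mathbf 1-\tau$ of a type $\tau$ is again a type.

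\subsection{Choosing the Prices}
Define the \emph{holding probability}
\[
h(p):=\begin{cases}0&p\le1/2,\\[2pt] \dfrac{2p-1}{2-2p}&1/2\le p\le3/4,\\[6pt] 1&p\ge3/4.\end{cases}
\]
This function is $8$-Lipschitz. Let $f(g)$ be the fraction of the weight of the sample that belongs to items with $\up{z^*}=g$. We need prices that are optimal for the demand left over after holding, where the holding probabilities are set by those same prices.

\begin{lemma}\label{lem:prices}
In time $O_\eps(1)$ one can find a monotone price vector $y$ such that the demands $D_y(g):=f(g)\big(1-h(y(g))\big)$ satisfy
\[
\Lp(D_y)\le\sum_{g\in\Gamma}D_y(g)y(g)+\eps^3 .
\]
\end{lemma}
\begin{proof}
Let $H(p):=\int_0^p(1-h(s))\,ds$, and let $y$ maximize $\sum_gf(g)H(y(g))$ over all price vectors. The function $g\mapsto\max_{g'\le g}y(g')$ is also a price vector, because shrinking the slots of a configuration gives a configuration. Since $H$ is nondecreasing, we may therefore assume that $y$ is monotone.

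The gradient of the objective at $y$ is $D_y$. As the price vectors form a convex set, $y$ also maximizes the linear function $y'\mapsto\sum_gD_y(g)y'(g)$. Hence $\Lp(D_y)=\sum_gD_y(g)y(g)$.

Now round all prices down to multiples of $\eps^4$. The result is a monotone price vector. The two sides of the last equation change by at most $8\eps^4$ and $9\eps^4$, and $17\eps^4\le\eps^3$. So a suitable vector is found by trying all vectors of multiples of $\eps^4$.
\end{proof}

The \emph{price} of an item is $p(z):=y(\up{z^*})$. If $g\in\Gamma$ and $\|g\|\le1/k$ for an integer $k$, then $k$ copies of $g$ fit, so $y(g)\le1/k$. In particular,
\begin{equation}\label{eq:cheap}
p(z)\le\eps\ \text{ for small $z$},\qquad p(z)\le1/2\ \text{ whenever }\|z\|\le1/2 .
\end{equation}

\subsection{The Algorithm}
Let $D(g):=D_y(g)+1/N$. A \emph{batch} is a fixed collection of bins with at least $ND(g)\ge1$ slots of each size $g$, obtained by rounding up a basic solution of the configuration LP. By \cref{lem:prices} and $|\Gamma|\le\eps^3N$, the number of bins in a batch is at most
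\begin{equation}\label{eq:batch}
N\,\Lp(D)+|\Gamma|\le N\Big(\sum_gD_y(g)y(g)+3\eps^3\Big)\le2N .
\end{equation}
Whenever the algorithm needs a free slot of some size and has none, it opens a new batch.

A \emph{packet} is a slot of size $g$ that receives small items with $\up{z^*}=g$, up to total weight $1$. These items fit in the slot, because $z\le\omega(z)g$ for each of them. The \emph{priority order} lists items by decreasing first coordinate, with ties broken by arrival time.

\begin{algorithm}
\caption{$\Alg$: online two-dimensional vector packing}\label{alg:main}
\begin{algorithmic}[1]
\State Pack the sample by Next-Fit, treating $\omega(z)$ as the size of $z$.
\State Build the grids, draw the level, and compute the prices and the batch.
\For{each later item $z$}
  \If{$z$ is small}
    \State Put $z$ in the current packet of size $\up{z^*}$. If there is none, or its weight would
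    \Statex \hspace{3em}exceed $1$, start a new packet in a free slot.
  \Else
    \State Declare $z$ \emph{held} with probability $h(p(z))$, independently of everything else.
    \If{$z$ is not held}
      \State Put $z$ in a free slot of size $\up{z^*}$.
    \ElsIf{some waiting item of the complementary type fits with $z$}
      \State \emph{Match} $z$ with the first such item in priority order, and close their bin.
    \Else
      \State Put $z$ alone in a new bin. It is now \emph{waiting}.
    \EndIf
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The pseudocode is in \cref{alg:main}. We keep the waiting items of each type in a balanced search tree in priority order, storing the least second coordinate of every subtree. The first waiting item that fits with $z$ is then found in $O(\log n)$ time. All other steps take $O_\eps(1)$ time per item.

\subsection{Analysis}
Until the final proof, we fix an arrival order with a good sample and we fix the level. Expectations are over the holding decisions only. Let $M$ be the number of matches.

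Informally, an item costs one bin if it is held and its price otherwise. We therefore define its \emph{charge} as
\[
q(z):=p(z)+h(p(z))\big(1-p(z)\big).
\]
The definition of $h$ gives
\begin{equation}\label{eq:charge}
q(z)\le1,\qquad q(z)\le p(z)+\big(p(z)-\tfrac12\big)_+,\qquad
q(z)=\frac12+\frac{h(p(z))}{1+h(p(z))}\ \text{ if }p(z)\ge\tfrac12 .
\end{equation}
For a set $T$ of items, let $P(T):=\sum_{z\in T}\omega(z)p(z)$ and $Q(T):=\sum_{z\in T}\omega(z)q(z)$.

\subsubsection{The Number of Bins Used}
\begin{lemma}\label{lem:cost}
The expected number of bins used by $\Alg$ is at most
\[
\frac{Q(I)+4\eps^3W}{1-\eps}-\E[M]+O_\eps\big(\sqrt W+1\big).
\]
Moreover, for any sample, good or not, $\Alg$ uses at most $5N(W+1)+2W_0+3$ bins.
\end{lemma}
\begin{proof}
The sample uses at most $2W_0+3$ bins. The number of bins opened for held items is the number of held items minus $M$. Its expectation is at most $\sum_z\omega(z)h(p(z))-\E[M]$.

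Let $V(g)$ be the weight of the items after the sample that have $\up{z^*}=g$ and are not held. The vectors that round up to $g$ form a box, and small items have holding probability $0$ by \eqref{eq:cheap}. So \eqref{eq:good} gives $\E[V(g)]\le D(g)W$. The variance of $V(g)$ is at most $W$.

Every packet of size $g$ except the last has weight above $1-\eps$. Thus at most $V(g)/(1-\eps)+1$ slots of size $g$ are used. A new batch is opened only when the slots of some size run out, so the number $K$ of batches satisfies
\[
K\le1+\max_g\frac{V(g)/(1-\eps)+1}{ND(g)}
\le2+\frac{W}{(1-\eps)N}+2\sum_g\big(V(g)-\E[V(g)]\big)_+ .
\]
The last sum has expectation $O_\eps(\sqrt W)$. Applying \eqref{eq:good} again,
\[
W\sum_gD_y(g)y(g)\le\sum_{z\in I}\omega(z)\big(1-h(p(z))\big)p(z)+\eps^3W .
\]
We multiply the bound on $\E[K]$ by the batch size \eqref{eq:batch} and add the bins for held items. Since $q=(1-h(p))\,p+h(p)$, the first assertion follows.

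The first inequality for $K$ holds for any sample, and it gives $K\le2W+2$. A batch has at most $2N$ bins and at most $W$ items are held. This proves the second assertion.
\end{proof}

\subsubsection{Sets that Survive Rounding}
For $j\in\{1,2\}$, define $z^{j+},z^{j-}\in\Gamma$ as follows. In both, coordinate $j$ of $z^*$ is rounded up to the \emph{coarse} grid. The other coordinate is rounded to the \emph{fine} grid, upward in $z^{j+}$ and downward in $z^{j-}$. Both points lie in $\Gamma$ because $\eps^2$ is a grid point. Let
\[
r(z):=\sum_{j=1}^2\big(y(z^{j+})-y(z^{j-})\big),\qquad R(T):=\sum_{z\in T}\omega(z)r(z).
\]
Since $y$ is monotone, $r(z)\ge0$ and
\begin{equation}\label{eq:lowered}
p(z)\le y(z^{j-})+r(z)\qquad(j=1,2).
\end{equation}

The next lemma is a dual form of linear grouping.

\begin{lemma}\label{lem:error}
$R(I)\le8\eps\,\Opt(I)$.
\end{lemma}
\begin{proof}
Take $j=1$, and consider the items for which $z^*_1$ rounds up to a given coarse point $a$. If $z^*_2$ is on the fine grid, then $z^{1+}=z^{1-}$. Otherwise $z^*_2$ lies between consecutive fine points $b<b'$, and the difference of prices is $y(a,b')-y(a,b)$. By \eqref{eq:strip}, each interval $(b,b')$ accounts for weight at most $2W/m_{i+1}$. By monotonicity, the differences over all intervals sum to at most $1$.

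There are at most $g_i$ choices of $a$ and two choices of $j$. Hence $R(I)\le4g_iW/m_{i+1}=4\eps^3W$, and we conclude with \eqref{eq:W}.
\end{proof}

Let $u,v$ be big items that fit together. A grid \emph{separates} them if it contains a point of $[u_j,1-v_j]$ for some $j\in\{1,2\}$. Call a set $T$ that fits \emph{loose} if
\begin{enumerate}
\item[(a)] its big items sum to at most $1-\eps^2$ in some coordinate, or
\item[(b)] it consists of two big items that are separated by the coarse grid.
\end{enumerate}

\begin{lemma}\label{lem:loose}
If $T$ is loose, then $P(T)\le1+4\eps+R(T)$.
\end{lemma}
\begin{proof}
In case (b), let $c\in[u_j,1-v_j]$ be a coarse point. Then $1-c$ is also a coarse point, so $\{u^{j-},v^{j-}\}$ is a configuration. The claim follows from \eqref{eq:lowered}.

In case (a), suppose that the big items sum to $1-s$ in the first coordinate, where $s\ge\eps^2$. Take one copy of $z^{1-}$ for each big $z\in T$, and a fractional amount $(1-\eps)\omega(z)$ of $z^{1-}$ for each small $z\in T$. The second coordinates sum to at most $1$. The first coordinates sum to at most
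\[
(1-s)+(1-\eps)s+\eps^6\omega(T)\le1-\eps^3+2\eps^4\le1 .
\]
Keep the big part, and choose nonnegative amounts of the points $z^{1-}$, for small $z\in T$, that have maximum total price and fit in the remaining room. This linear program has two constraints, so some optimal solution uses at most two points. Each of them has norm at most $\eps$ and hence price at most $\eps$. Rounding the two amounts down gives a configuration. Therefore
\[
(1-\eps)\sum_{z\in T}\omega(z)y(z^{1-})\le1+2\eps .
\]
Now use $(1+2\eps)/(1-\eps)\le1+4\eps$ and \eqref{eq:lowered}.
\end{proof}

\subsubsection{The Charge of an Optimal Bin}
\begin{lemma}\label{lem:bin}
Every set $B$ that fits satisfies at least one of the following.
\begin{enumerate}
\item $Q(B)\le3/2+13\eps+3R(B)$.
\item $B$ has exactly two big items $u,v$, the coarse grid does not separate them, and $Q(B)\le q(u)+q(v)+2\eps^2$.
\end{enumerate}
\end{lemma}
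\begin{proof}
Only big items can have price above $1/2$. So \eqref{eq:charge} gives $Q(T)\le\max\{P(T),\,2P(T)-1/2\}$ for every set $T$. By \cref{lem:loose},
\begin{equation}\label{eq:looseQ}
Q(T)\le3/2+8\eps+2R(T)\qquad\text{if $T$ is loose.}
\end{equation}
We may thus assume that the big items of $B$ sum to more than $1-\eps^2$ in both coordinates. A small item has $\omega(z)q(z)\le\|z\|$ by \eqref{eq:cheap}, so the small items contribute at most $2\eps^2$ to $Q(B)$.

If $B$ has one big item, the first alternative holds because $q\le1$. If it has two, then either they form a loose set and we apply \eqref{eq:looseQ}, or the second alternative holds.

Suppose that $B$ has at least three big items. At most one of them exceeds $1/2$ in each coordinate. So one of them, say $w$, has $\|w\|\le1/2$, and $q(w)=p(w)\le1/2$. Let $T$ be the set of the other big items, and let $u$ have the largest price in $T$. Each of $T$ and $\{u,w\}$ omits a big item of $B$, so both sets are loose. With $\delta:=4\eps+R(B)$, \cref{lem:loose} gives
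\[
P(T)\le1+\delta\qquad\text{and}\qquad p(u)+p(w)\le1+\delta .
\]
If $p(u)\le1/2$, then $Q(T)+q(w)=P(T)+p(w)\le3/2+\delta$.

Otherwise $P(T\setminus\{u\})\le1/2+\delta$, and so $\sum_{z\in T\setminus\{u\}}(p(z)-1/2)_+\le\delta$. By \eqref{eq:charge},
\[
Q(T)+q(w)\le(1+\delta)+\big(p(u)-\tfrac12\big)+\delta+\big(1+\delta-p(u)\big)=\tfrac32+3\delta .
\]
In both cases, adding the small items gives the first alternative.
\end{proof}

\subsubsection{The Number of Matches}
Call two big items $u,v$ \emph{twins} if they fit together and the fine grid does not separate them. Then $u$ and $\mathbf 1-v$ lie in the same product of open grid intervals. So twins have complementary types. The matches pay for all of their charge above $3/2$.

\begin{lemma}\label{lem:match}
Let $\mathcal T$ be a family of disjoint pairs of twins, all of which arrive after the sample. Then
\[
\E[M]\ge\sum_{\{u,v\}\in\mathcal T}\big(q(u)+q(v)-\tfrac32\big)_+ .
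\]
\end{lemma}
\begin{proof}
Matches occur only between a type and its complement, so we may consider one such pair $\tau,\bar\tau$ at a time. Let $a$ and $b$ be their holding probabilities. If one of them is $0$, then the items of that type have charge at most $1/2$, and there is nothing to prove. So assume $a,b>0$. Then $\tau\ne\bar\tau$, since the only self-complementary type is $\{(1/2,1/2)\}$, whose price is at most $1/2$.

\begin{claim}\label{cl:monotone}
Fix all holding decisions, and then change one item of type $\bar\tau$ from not held to held. Every item of type $\tau$ that is matched in the old run is also matched in the new run. The same holds with $\tau$ and $\bar\tau$ exchanged.
\end{claim}
\begin{proof}
Let $X,Y$ be the sets of waiting items of types $\tau,\bar\tau$ in the old run, and let $X',Y'$ be those in the new run. We show that $X'\subseteq X$ and $Y\subseteq Y'$ at all times. The arrival of the changed item either shrinks $X'$ or enlarges $Y'$, which preserves both inclusions.

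Suppose that a held item $z$ of type $\tau$ arrives. If the old run matches $z$ with $o\in Y$, then the new run matches it with $o$ or with an item of $Y'\setminus Y$, since both runs use the same priority order. If $z$ joins $X$ in the old run, then in the new run it joins $X'$ or is matched with an item of $Y'\setminus Y$. In each case the inclusions persist. For any other held item of type $\bar\tau$, the argument is the same with the two runs exchanged. At the end, $X'\subseteq X$ gives the claim.
\end{proof}

We split each match into two shares. The item of type $\tau$ receives $b/(a+b)$, and the item of type $\bar\tau$ receives $a/(a+b)$. Take $\{u,v\}\in\mathcal T$ with $u$ of type $\tau$, and fix the holding decisions of all other items. There are three cases.
\begin{itemize}
\item The item $u$ is matched in the run in which $u$ is held and $v$ is not. By \cref{cl:monotone}, $u$ is then matched whenever it is held. Its expected share is $ab/(a+b)$.
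\item The item $v$ is matched in the run in which $v$ is held and $u$ is not. In the same way, its expected share is $ab/(a+b)$.
\item Neither of these holds. Consider the run in which both are held. At least one of them is matched, because they fit together. If $v$ were never matched, deleting it would affect no other item, and we would be in the first case. So $v$ is matched, and by symmetry so is $u$. This run has probability $ab$, and the two shares sum to $1$.
\end{itemize}
Put $s:=a+b$ and $t:=ab$. In all cases, the expected total share of $u$ and $v$ is at least $\min\{t/s,\,t\}$. On the other hand, \eqref{eq:charge} gives
\[
q(u)+q(v)-\frac32=\frac a{1+a}+\frac b{1+b}-\frac12=\frac{s+3t-1}{2(1+s+t)} .
\]
This is at most $t/s$, because
\[
2t(1+s+t)-s(s+3t-1)=(1-a)(1-b)(s+2t)\ge0 .
\]
If $s\le1$, it is also at most $t$, because
\[
2t(1+s+t)-(s+3t-1)=(1-s)(1-t)+st+2t^2\ge0 .
\]
Summing over $\mathcal T$ proves the lemma.
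\end{proof}

\subsubsection{Combining the Bounds}
\begin{proof}[Proof of \cref{thm:upper}]
If $W<2W_0$, then $\Alg$ uses $O_\eps(1)$ bins by \cref{lem:cost}. So assume $W\ge2W_0$. The sample fails to be good with probability at most $\eps^3/N$. By \cref{lem:cost} and \eqref{eq:W}, this event contributes $O(\eps)\Opt(I)+O_\eps(1)$ to the expectation.

Fix an order with a good sample, and fix an optimal packing. Call an optimal bin \emph{ambiguous} if it has exactly two big items and they are separated by $G_{i+1}$ but not by $G_i$. The grids are nested and do not depend on the level. So each bin is ambiguous for at most one level, and the number $A$ of ambiguous bins has average at most $\eps\,\Opt(I)$ over the level.

Apply \cref{lem:bin} to each optimal bin. A bin that satisfies the second alternative is either ambiguous or contains twins. At most $W_0+1$ bins have a big item in the sample. Let $\mathcal T$ consist of the twins of the other bins that satisfy the second alternative. Since $q(u)+q(v)\le2$ always holds, \cref{lem:error,lem:match} give
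\begin{align*}
Q(I)&\le\big(\tfrac32+13\eps\big)\Opt(I)+3R(I)+\frac{A+W_0+1}2+\sum_{\{u,v\}\in\mathcal T}\big(q(u)+q(v)-\tfrac32\big)_+\\
&\le\big(\tfrac32+37\eps\big)\Opt(I)+\frac A2+\E[M]+O_\eps(1).
\end{align*}
\Cref{lem:bin,lem:error} also show that $Q(I)\le(2+37\eps)\Opt(I)$. So the factor $1/(1-\eps)$ in \cref{lem:cost} adds only $O(\eps)\Opt(I)$. By \eqref{eq:W}, the terms $4\eps^3W$ and $O_\eps(\sqrt W+1)$ are $O(\eps)\Opt(I)+O_\eps(1)$. Substituting into \cref{lem:cost} and averaging over the level and the order, we obtain
\[
\E[\Alg(I_\sigma)]\le\big(\tfrac32+O(\eps)\big)\Opt(I)+O_\eps(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{cor:exact}]
The lower bounds follow from \cref{thm:lower} by letting $\rho\to0$, and the first upper bound is \cref{thm:upper}. For the second, suppose that all coordinates are at most $1/k$, and choose $1/\eps$ to be a multiple of $2k$. Then $1/k$ is a grid point, so every item has price at most $1/k$. No item is held, and $Q=P$.

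Consider an optimal bin $B$ that is not loose. Its small items contribute at most $2\eps^2$ to $P(B)$. Deleting them and any one big item leaves a loose set. Hence every optimal bin has $P(B)\le1+1/k+5\eps+R(B)$. \Cref{lem:cost,lem:error} now give ratio $1+1/k+O(\eps)$, with bad samples handled as before.
\end{proof}

\section{A Lower Bound under the i.i.d.~Model}\label{sec:lower}
We use items for which any $k$ fit together, but $k+1$ fit only if they satisfy an exact equation. An offline algorithm can choose among so many $(k+1)$-tuples that it almost always finds a solution. An online algorithm must commit to $k$ items of a bin and then hope for one particular value.

Let $\ell$ be large, $m:=(k+1)^\ell$ and $n:=\lfloor\rho m\rfloor$. For a \emph{value} $t\in\{0,\dots,m-1\}$, define
\[
x(t):=\frac{t-(m-1)/2}{m(k+1)(k+2)},\qquad z(t):=\Big(\frac1{k+1}+x(t),\ \frac1{k+1}-x(t)\Big).
\]
Let $F$ be the distribution of $z(t)$ for a uniform value $t$. All coordinates lie in $(1/(k+2),1/k)$, so a bin holds at most $k+1$ items. A set of $k+1$ items fits if and only if their values sum to exactly $(k+1)(m-1)/2$. \Cref{thm:lower} follows from the next two lemmas.

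\begin{lemma}
Every online algorithm uses at least $(1-\rho)n/k$ bins in expectation.
\end{lemma}
\begin{proof}
A bin with $k$ items accepts at most one value, and there are at most $n$ such bins. The next value is uniform and independent of the past, so it completes a bin with probability at most $n/m\le\rho$. Hence the expected number of bins with $k+1$ items is at most $\rho n$. If there are $b$ such bins, the total number of bins is at least $(n-b)/k$.
\end{proof}

\begin{lemma}
If $\ell$ is large enough, then $\E[\Opt(I_n(F))]\le(1/(k+1)+\rho)n$.
\end{lemma}
\begin{proof}
Write each value with $\ell$ digits in base $k+1$. Let $\mathcal H$ be the hypergraph whose edges are the sets of $k+1$ values that have pairwise distinct digits in every position. The values of an edge sum to $(k+1)(m-1)/2$, so the corresponding items fit. Every value lies in exactly $\Delta:=(k!)^{\ell-1}$ edges. Any two values lie in at most $((k-1)!)^{\ell-1}=o(\Delta)$ common edges. Here and below, $\ell\to\infty$ with $k$ and $\rho$ fixed.

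Let $V$ be the set of values that occur in the input, and let $\beta:=1-e^{-\rho}$. For fixed $j$, the probability that $j$ given distinct values all occur is
\[
\sum_{i=0}^j(-1)^i\binom ji\Big(1-\frac im\Big)^n=\beta^j+o(1).
\]
The cases $j=1,2$ and Chebyshev's inequality give $|V|=(\beta+o(1))m$ with probability $1-o(1)$.

For a value $t$, let $X_t$ count the edges through $t$ whose other $k$ values occur. Then $\E[X_t]=(\beta^k+o(1))\Delta$. All but $o(\Delta^2)$ pairs of edges through $t$ meet only in $t$, so $\E[X_t^2]=(\beta^{2k}+o(1))\Delta^2$. These estimates are uniform in $t$. Put $D:=\beta^k\Delta$. By the inequalities of Chebyshev and Markov, with probability $1-o(1)$ all but $o(m)$ values have $X_t=(1+o(1))D$.

In the hypergraph induced on $V$, the degree of $t$ is $X_t\le\beta^{-k}D$, and any two vertices lie in $o(D)$ common edges. By \cref{lem:pippenger}, some matching covers all but $o(m)$ values of $V$. Use one bin for each edge of this matching and one bin for each remaining item. With probability $1-o(1)$, the number of bins is at most
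\[
\frac n{k+1}+\big(n-|V|\big)+o(m)\le\Big(\frac1{k+1}+\frac\rho2+o(1)\Big)n ,
\]
where we used $\rho-\beta\le\rho^2/2$. Since $\Opt\le n$ always holds, the lemma follows.
\end{proof}

\section{Vector Packing with a Fixed Distribution}\label{sec:fixed}
In this section $d$ is arbitrary, and we prove \cref{thm:fixed}. The idea is that for a fixed distribution, the coincidences of \cref{sec:lower} can only involve atoms, and atoms can be learned.

\subsection{Algorithm}
Let $G_m$ now consist of the multiples of $2^{-m}$ in $[0,1]$ together with all coordinates of the first $m$ items. Let $\Gamma_m:=G_m^d\setminus\{0\}$, and let $\up z_m$ be the item $z$ rounded up to $\Gamma_m$. An \emph{$m$-configuration} is a configuration over $\Gamma_m$ with at most $m$ slots. The linear program $\Lp_m$ and its price vectors are defined as before, using only $m$-configurations.

We cut the input into consecutive blocks, where block $j$ has $j$ items. Each item of the first three blocks gets its own bin. For $j\ge4$, let $m:=\lceil(\ln j)^{1/3}\rceil$. Before block $j$ begins, we round the items of block $j-1$ up to $\Gamma_m$, solve $\Lp_m$ for the resulting counts, and open the bins of a rounded basic solution. An item $z$ of block $j$ takes a free slot of size $\up z_m$ in these bins if there is one. Otherwise it gets its own bin.

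There are $2^{O(dm^2)}=j^{o(1)}$ $m$-configurations, so the running time is polynomial.

\subsection{Analysis}
Let $\pi_m(g)$ be the probability under $F$ that an item rounds to $g$, and let $\lambda_m:=\Lp_m(\pi_m)\in[0,1]$. This is a random variable, since it depends on the grid. Let
\[
c:=\inf_{n\ge1}\frac{\E[\Opt(I_n(F))]}{n}.
\]
We have $c>0$, because some coordinate of an item has positive mean.

\begin{lemma}\label{lem:limit}
Almost surely, $\limsup_{m\to\infty}\lambda_m\le c$.
\end{lemma}
\begin{proof}
Almost surely, every atom of every marginal of $F$ belongs to $G_m$ for all large $m$. Fix a sequence of grids with this property. Let $E_{r,m}$ be the set of $r$-tuples of items whose roundings form an $m$-configuration. These sets increase with $m$.

We claim that $F^r$-almost every $r$-tuple that fits lies in some $E_{r,m}$. Consider one coordinate. If the sum of the entries is below $1$, it stays below $1$ after fine enough rounding. If the sum equals $1$ and all entries are atoms of the marginal, then for large $m$ the rounding changes nothing. The remaining possibility is that the sum equals $1$ and some entry is not an atom. This has probability zero, as one sees by conditioning on the other entries.

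Take an optimal price vector for $\Lp_m(\pi_m)$, and let $y_m(z)\in[0,1]$ be the price of $\up z_m$. Then $\int y_m\,dF=\lambda_m$. Pass to a subsequence along which $\lambda_m$ tends to its upper limit and $y_m$ converges weakly in $L^2(F)$, say to $y$.

For $m'\ge m$ and any measurable $A\subseteq E_{r,m}$,
\[
\int_A\sum_{i=1}^ry_{m'}(z_i)\,dF^r\le F^r(A).
\]
The left side is a continuous linear functional of $y_{m'}$, so the inequality also holds for $y$. Hence $\sum_iy(z_i)\le1$ for almost every $r$-tuple that fits.

Now draw a fresh list $I_n(F)$. Almost surely, the last inequality holds for all of its finitely many subsets that fit. Thus $\Opt(I_n(F))\ge\sum_{z\in I_n(F)}y(z)$. Taking expectations gives $\E[\Opt(I_n(F))]\ge n\int y\,dF=n\limsup_m\lambda_m$ for every $n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:fixed}]
Consider block $j\ge4$, and condition on the first $m$ items, which arrive before block $j-1$. Let $T:=|\Gamma_m|\le(2^m+1+dm)^d=j^{o(1)}$. Let $N'$ and $N''$ be the vectors of counts of the rounded items in blocks $j-1$ and $j$. By the Cauchy--Schwarz inequality, the expectations of $\|N'-(j-1)\pi_m\|_1$ and $\|N''-j\pi_m\|_1$ are at most $\sqrt{Tj}$.

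The algorithm opens at most $\Lp_m(N')+T$ bins in advance, and at most $\|N''-N'\|_1$ items of block $j$ find no slot. Since $\Lp_m$ is homogeneous and $1$-Lipschitz, the expected cost of the block is at most
\[
j\lambda_m+3\sqrt{Tj}+T+1 .
\]
\Cref{lem:limit} and Fatou's lemma give $\limsup_m\E[\lambda_m]\le c$. So block $j$ costs at most $(c+o(1))j$ bins in expectation. The last block may be incomplete, but it has length $O(\sqrt n)$ and costs no more than a complete one. Summing over the blocks,
\[
\E[\mathcal A(I_n(F))]\le(c+o(1))n\le(1+o(1))\,\E[\Opt(I_n(F))].\qedhere
\]
\end{proof}

\section{Conclusion}
We showed that the optimal competitive ratio for two-dimensional vector packing is $3/2$ in the random-order and i.i.d.~models. Stochastic input therefore helps an online algorithm, but unlike in one dimension it does not bring the algorithm up to the offline level. When the distribution is fixed, ratio $1$ is attainable in every dimension.

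The exact ratio for $d\ge3$ is not determined here. A bin can then be tight in several coordinates for different subsets of its items, and matching pairs no longer captures everything that rounding loses. It would also be interesting to know whether a deterministic algorithm attains $3/2+\eps$, and to find the optimal ratio for packing rectangles in random order. Our results do not address Kenyon's conjecture on Best-Fit \cite{Ken96}.

\begin{thebibliography}{GGJY76}

\bibitem[ACKS13]{ACKS13}
Y.~Azar, I.~R. Cohen, S.~Kamara, and B.~Shepherd.
Tight bounds for online vector bin packing.
In \emph{STOC}, 2013.

\bibitem[ADKS22]{ADKS22}
N.~Ayyadevara, R.~Dabas, A.~Khan, and K.~V.~N. Sreenivas.
Near-optimal algorithms for stochastic online bin packing.
In \emph{ICALP}, 2022. Full version: arXiv:2205.03622.

\bibitem[AS16]{AS16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}. Wiley, fourth edition, 2016.

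\bibitem[BEK16]{BEK16}
N.~Bansal, M.~Eli\'a\v{s}, and A.~Khan.
Improved approximation for vector bin packing.
In \emph{SODA}, pages 1561--1579, 2016.

\bibitem[DJK13]{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, 2013.

\bibitem[Fis19]{Fis19}
C.~O. Fischer.
\emph{New Results on the Probabilistic Analysis of Online Bin Packing and its Variants}.
PhD thesis, Universit\"at Bonn, 2019.

\bibitem[FL81]{FL81}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
\emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem[F\"ur88]{Fur88}
Z.~F\"uredi.
Matchings and covers in hypergraphs.
\emph{Graphs and Combinatorics}, 4:115--206, 1988.

\bibitem[GGJY76]{GGJY76}
M.~R. Garey, R.~L. Graham, D.~S. Johnson, and A.~C. Yao.
Resource constrained scheduling as generalized bin packing.
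\emph{Journal of Combinatorial Theory, Series A}, 21(3):257--298, 1976.

\bibitem[GKW93]{GKW93}
G.~Galambos, H.~Kellerer, and G.~J. Woeginger.
A lower bound for on-line vector-packing algorithms.
\emph{Acta Cybernetica}, 11:23--34, 1993.

\bibitem[HKS24]{HKS24}
A.~Hebbar, A.~Khan, and K.~V.~N. Sreenivas.
Bin packing under random-order: Breaking the barrier of 3/2.
In \emph{SODA}, pages 4177--4219, 2024.

\bibitem[Ken96]{Ken96}
C.~Kenyon.
Best-fit bin-packing with random order.
In \emph{SODA}, pages 359--364, 1996.

\bibitem[KLM84]{KLM84}
R.~M. Karp, M.~Luby, and A.~Marchetti-Spaccamela.
A probabilistic analysis of multidimensional bin packing problems.
In \emph{STOC}, pages 289--298, 1984.

\bibitem[KMS23]{KMS23}
A.~Kulik, M.~Mnich, and H.~Shachnai.
Improved approximations for vector bin packing via iterative randomized rounding.
In \emph{FOCS}, 2023.

\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
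An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, pages 352--358, 1990.

\bibitem[LL21]{LL21}
S.~Liu and X.~Li.
Online bin packing with known $T$.
arXiv:2112.03200, 2021.

\bibitem[PS89]{PS89}
N.~Pippenger and J.~Spencer.
Asymptotic behavior of the chromatic index for hypergraphs.
\emph{Journal of Combinatorial Theory, Series A}, 51(1):24--42, 1989.

\bibitem[Ray24]{Ray24}
A.~Ray.
There is no APTAS for 2-dimensional vector bin packing: Revisited.
\emph{Information Processing Letters}, 183, 2024.

\bibitem[RT93]{RT93}
W.~T. Rhee and M.~Talagrand.
On-line bin packing of items of random sizes, II.
\emph{SIAM Journal on Computing}, 22(6):1251--1256, 1993.

\bibitem[Woe97]{Woe97}
G.~J. Woeginger.
There is no asymptotic PTAS for two-dimensional vector packing.
\emph{Information Processing Letters}, 64(6):293--297, 1997.

\end{thebibliography}
\end{document}
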